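\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\HC}{\mathbb H_{\mathbb C}}
\newcommand{\V}{\mathbb V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
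\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rho}{\mathsf P}

\begin{document}

\title{BGG Solutions with a Zero of Maximal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order to which a non-zero solution of a conformal first BGG equation
can vanish is bounded in terms of representation theory data. For
conformal Killing fields, twistor spinors and almost Einstein scales, a
zero of this maximal order is known to characterise the sphere among
closed Riemannian manifolds. We determine what such a zero implies for
all other conformal first BGG equations, apart from one family in
dimension four, without assuming that the solution is normal. On a real
analytic manifold, the solution is parallel near the zero for an
asymptotically Euclidean metric in the conformal class. This metric is
Ricci--flat or K\"ahler, and for most equations, including those for
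conformal Killing tensors of any rank, it is flat.

A closed analytic manifold carrying such a solution is either the sphere
or the one--point compactification of an asymptotically Euclidean
K\"ahler manifold, and we determine exactly the equations for which the
second alternative occurs. For smooth structures we prove the
corresponding vanishing results to infinite order.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

Several classical characterisations of the round sphere have a common
form: a conformally invariant overdetermined equation has a solution with
a sufficiently degenerate zero. If a non-zero conformal Killing field on
a Riemannian manifold of dimension $n\geq 3$ vanishes at a point together
with its first derivative, then the metric is conformally flat near that
point, see \cite{Frances} and also \cite{BMO,CM}. A closed manifold
carrying such a field is conformal to the sphere, by the theorem of Obata
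and Lelong-Ferrand \cite{Obata,Ferrand}. Lichnerowicz \cite{Lich} obtained
the same global conclusion for twistor spinors with a zero. Here the local
picture is richer. K\"uhnel and Rademacher \cite{KR} showed that inversion
at the zero produces an asymptotically Euclidean metric with a parallel
spinor, and this metric need not be flat. Similarly, an almost Einstein
scale with a zero of second order defines a Ricci--flat asymptotically
Euclidean metric, and on a closed manifold this forces the sphere
\cite{Gover}.

The three equations just mentioned belong to the infinite family of
conformal first BGG equations \cite{CSS}. This family also contains the
equations for conformal Killing forms \cite{Semmelmann} and for conformal
Killing tensors, as well as equations of arbitrarily high order. \v Cap,
Gover and Hammerl \cite{CGH} proved that normal solutions of a first BGG
equation are polynomials in normal coordinates, of degree at most an
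integer $N$ that is read off from the underlying representation. Applied
to flat space, their bound shows that no non-zero solution, normal or not,
vanishes to an order greater than $N$. In each of the classical theorems
above the order of the zero is exactly $N$. This raises the question
whether they are instances of one theorem on zeros of maximal order.

The known proofs give little indication of this. For conformal Killing
fields they rest on the dynamics of the flow. Twistor spinors and almost
Einstein scales are automatically normal, so they correspond to parallel
tractors, and the same tool is available for the normal conformal Killing
forms of \cite{Leitner}. A general solution has no flow on the manifold
and does not reduce the conformal holonomy. In particular, the comparison
with the homogeneous model in \cite{CGH} does not apply to it.

The aim of this article is to answer the question. Away from its zeros, a
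solution $\al$ singles out the metric $g_\al$ in the conformal class for
which it has unit length. A zero of maximal order is an asymptotically
Euclidean end of this metric. Our main result, Theorem \ref{thm:local},
states that on a real analytic manifold $\al$ is \emph{parallel} for
$g_\al$ on this end, and that $g_\al$ is Ricci--flat or K\"ahler. It is
Ricci--flat if the equation has order at least two. It is flat if $n=3$,
or if the first two entries of the highest weight of the bundle differ in
absolute value. The last case includes conformal Killing tensors of every
rank.

In Section \ref{3} we deduce the global classification, Theorem
\ref{thm:global}. A closed analytic manifold carrying a solution with a
zero of maximal order is conformal to the sphere, or else the complement
of the zero is a complete K\"ahler manifold for $g_\al$. The second
alternative cannot occur for the three classical equations. By Corollary
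\ref{cor:iff}, it occurs precisely for the first order equations on those
bundles whose fibre contains a non-zero $U(n/2)$--invariant vector.

Two restrictions should be stated at the outset. First, the classical
theorems hold for smooth metrics, whereas in that generality we only prove
that the relevant tensors vanish to infinite order. Secondly, in dimension
four we do not treat the symmetric powers $S^j\mathbb S_\pm$ of the half
spin bundles with $j\geq 3$.

The proof starts from the inversion used in \cite{KR}. In the inverted
coordinates $x$, each term in the asymptotic expansion of $\nabla\al$ is a
rational function with poles on the complex cone $x\cdot x=0$. It is a
classical principle that poles of solutions of a differential system lie
on characteristic hypersurfaces. Here it turns the leading pole into a
solution of a finite dimensional linear problem, see Proposition
\ref{prop:pole}. The main work is to show, for all representations at
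once, that this problem has only the trivial solution. This is done in
Section \ref{2.4}.

\section{Zeros of maximal order}\label{2}

Throughout, $(M,[g])$ is a connected oriented conformal manifold of
Riemannian signature and dimension $n\geq 3$, with a spin structure
whenever spinors occur. We regard it as a normal parabolic geometry for
$\fg=\so(n+1,1)=\fg_{-1}\oplus\fg_0\oplus\fg_1$, and refer to
\cite{CSS,CGH} for tractor bundles and BGG operators.

\subsection{Conformal first BGG equations}\label{2.1}

A conformal first BGG equation is specified by a real irreducible
representation $\HH$ of $Spin(n)$ and an integer $r\geq 1$. The
complexification $\HC$ has one or two irreducible summands. Their highest
weights $(\la_1,\dots,\la_m)$, $m=\lfloor n/2\rfloor$, agree up to the
sign of $\la_m$. We put
$$
k=\la_1,\qquad w=k+r-1,\qquad N=2w,\qquad \ka=\tfrac{r-1}{n-2},
$$
and exclude the trivial case $w=0$. The corresponding representation $\V$
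of $\fg$ has highest weight $(w,\la_1,\dots,\la_m)$ and grading
$\V=\V_0\oplus\dots\oplus\V_N$, with $\V_0=\HH$. The first BGG operator
$D$ has order $r$. It acts on sections $\al$ of the bundle associated to
$\HH$, weighted in such a way that $|\al|$ is a density of weight $w$. For
example, conformal Killing forms have $(k,r,N)=(1,1,2)$, twistor spinors
have $(\frac12,1,1)$, almost Einstein scales have $(0,2,2)$, and
trace--free conformal Killing tensors of rank $k$ have $(k,1,2k)$.

All inner products are extended complex bilinearly, and we write
$|a|^2=a\cdot a$ for $a\in\C^n$. We identify $\La^2\C^n$ with $\so(n,\C)$
via $(a\wedge b)x=(b\cdot x)a-(a\cdot x)b$. For a null vector $\nu\neq 0$
put $\fn_\nu=\nu\wedge\nu^\perp$, and denote by $u(\nu)$ the class of
$u\in\HC$ in $\HC/\fn_\nu\HC$. A \emph{generic} null vector is one in a
suitable non-empty Zariski open subset of the null cone.

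We use two standard facts. If $\eta$ is null and $\nu\cdot\eta=1$, then
$\nu\wedge\eta$ is diagonalisable on $\HC$ with eigenvalues in $[-k,k]$,
and $\fn_\nu\HC$ is the sum of the eigenspaces for the eigenvalues other
than $-k$. Consequently
\begin{equation}\label{scal}
((\theta\wedge\nu)u)(\nu)=k(\theta\cdot\nu)\,u(\nu)
\qquad\text{for all }\theta\in\C^n.
\end{equation}
Moreover, $t\in S^i\C^n\otimes\HC$ has vanishing component in the Cartan
product if and only if $t(\nu,\dots,\nu)(\nu)=0$ for all null $\nu$. In
particular, if $u\neq0$ then $u(\nu)\neq0$ for generic $\nu$.

Given a metric in the conformal class, let $\nabla$ be its Levi--Civita
connection and $\Rho$ its Schouten tensor. Let $X=\nu^a\nabla_a$ denote
the symmetrised covariant derivative, evaluated on null vectors.

\begin{lemma}\label{lem:formula}
Put $\varphi_{-1}=0$, $\varphi_0=\al(\nu)$ and
$\varphi_{i+1}=X\varphi_i+i(r-i)\Rho(\nu,\nu)\varphi_{i-1}$. If $D\al=0$,
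then $\varphi_r=0$ for all null $\nu$.
\end{lemma}
\begin{proof}
This follows from the formulae in \cite{CDS}, but the direct argument is
short. Let $s=(s_0,\dots,s_N)$, with $s_0=\al$, be the tractor obtained
from the splitting operator. The equation $D\al=0$ says that the tractor
derivative of $s$ lies in the image of the Kostant codifferential. This
image is spanned by the elements $Z\otimes Z'v-Z'\otimes Zv$ with
$Z,Z'\in\fg_1$. Inserting $\nu$, we obtain
$$
\nabla_\nu s+\nu\cdot s+\Rho(\nu)\cdot s\in\mathfrak q\V_\C,\qquad
\mathfrak q=\fn_\nu\oplus\{Z\in\fg_1\otimes\C:Z(\nu)=0\}.
$$
Now $\mathfrak q$ is the nilradical of the stabiliser of an isotropic
plane in $\C^{n+2}$, so
$\V_\C/\mathfrak q\V_\C\cong S^{r-1}\C^2\otimes(\HC/\fn_\nu\HC)$. On this
quotient $\nu\in\fg_{-1}\otimes\C$ acts as the lowering operator of
$\mathfrak{sl}_2$, and $\Rho(\nu)$ acts as a fixed multiple of
$\Rho(\nu,\nu)$ times the raising operator. Hence the quantities
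$((-\nu)^i\cdot s_i)(\nu)$ satisfy the stated recursion and vanish for
$i=r$. The fixed multiple is determined by the almost Einstein equation
$X^2\si+\Rho(\nu,\nu)\si=0$.
\end{proof}

\subsection{Inversion}\label{2.2}

The equation $D\al=0$ is of finite type \cite{BCEG}, so a non-zero
solution has a leading Taylor term at each point. This term solves the
corresponding equation on flat space. By \cite{CGH}, all solutions on
connected open subsets of flat $\R^n$ are polynomials of degree at most
$N$. Thus $\al$ vanishes to order at most $N$.

\begin{definition}
A non-zero solution $\al$ has a \emph{zero of maximal order} at $x_0$ if
its $(N-1)$--jet at $x_0$ vanishes. On the set where $\al\neq 0$, we write
$g_\al=|\al|^{-2/w}g$ for the metric in the conformal class in which $\al$
has unit length.
\end{definition}

Let $\mathcal R$ be the algebra of rational functions on $\R^n$ whose
denominator is a power of $|x|^2$. We call a function defined for large
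$|x|$ \emph{admissible} if it has the form $|x|^dF(|x|^{-1},x/|x|)$, with
$d\in\mathbb Z$ and $F$ smooth on $[0,\varepsilon)\times S^{n-1}$, and if
each homogeneous term of its expansion at infinity lies in $\mathcal R$.
If the conformal structure is real analytic, we also require $F$ to be
real analytic. An admissible function \emph{decays rapidly} if its
expansion vanishes. In the analytic case it is then identically zero.

\begin{lemma}\label{lem:inv}
Suppose that $\al$ has a zero of maximal order at $x_0$. Then a punctured
neighbourhood of $x_0$ has coordinates $x$, ranging over the exterior of a
ball, and a $g_\al$--orthonormal frame $e_a=\partial_a+O(|x|^{-1})$ with
the following properties. The frame is parallel along the coordinate rays,
and the components of the frame, of the connection and of $\al$ are
admissible. Moreover, $\al=T+O(|x|^{-1})$ for a unit vector $T\in\HH$.
\end{lemma}
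\begin{proof}
Choose coordinates $y$ centred at $x_0$ with $g_{ij}(0)=\delta_{ij}$, and
an orthonormal frame which agrees with the coordinate frame at $x_0$. Let
$x$ be the image of $y$ under inversion in the unit sphere, followed by a
reflection. The metric $|y|^{-4}g$ and the correspondingly rotated frame
are admissible and asymptotic to the Euclidean ones.

Under this change, the components of $\al$ are multiplied by the same
matrix $A(x)$ as in flat space, and $|A(x)u|=|x|^N|u|$. In flat space this
transformation maps solutions to solutions, and hence to polynomials.
Applying it to constants, we see that $A$ is polynomial. Applying it to
the leading Taylor term of $\al$, we obtain a bounded polynomial, that is,
a constant $T\neq0$. So $\al=T+O(|x|^{-1})$ is admissible. We rescale to
achieve $|T|=1$, and then $|\al|^{-2/w}=1+O(|x|^{-1})$ is admissible too.

The gauge transformation which makes the frame parallel along the rays,
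and tends to the identity at infinity, solves a regular linear ODE in
$|x|^{-1}$. Its homogeneous terms are determined recursively and lie in
$\mathcal R$.
\end{proof}

From now on $\nabla$, $\Rm$ and $\Ric$ refer to $g_\al$, with the
conventions $\Rm(a,b)=[\nabla_a,\nabla_b]$ and
$\Ric(b,c)=\tr(a\mapsto\Rm(a,b)c)$. We put $\tau=\nabla\al$. Then
$\tau=O(|x|^{-2})$ and $\Rm=O(|x|^{-3})$. Integration along rays shows
that
\begin{equation}\label{radial}
\tau=O(|x|^{-d})\quad\text{implies}\quad \al-T=O(|x|^{1-d}).
\end{equation}

\subsection{The leading pole}\label{2.3}

A non-zero homogeneous $f\in\mathcal R$ of negative degree can be written
as $q/|x|^{2j}$, where $j\geq1$ and the polynomial $q$ does not vanish
identically on the complex null cone. We call $j$ the order of the pole.
Since $|x|^2$ is irreducible, the formula
\begin{equation}\label{pole}
\partial_af=\frac{-2j(a\cdot x)q+|x|^2\partial_aq}{|x|^{2j+2}}
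\end{equation}
shows that $\partial_af$ has a pole of order exactly $j+1$ for each
non-zero $a\in\C^n$. We write $\xi\odot\ell$ for the symmetric form with
$(\xi\odot\ell)(a,a)=(\xi\cdot a)(\ell\cdot a)$.

\begin{proposition}\label{prop:pole}
Suppose that at least one of $\tau$ and $\ka\Ric$ does not decay rapidly.
Then $k>0$. Moreover, for a generic null vector $\xi$ there are a non-zero
$t\in\C^n\otimes\HC$, a vector $\ell\in\C^n$ and a complex algebraic
curvature tensor $R$ such that, for all $a,b\in\C^n$ and all null $\nu$,
\begin{gather}
R(a,b)T=(\xi\cdot a)t_b-(\xi\cdot b)t_a,\tag{A}\\
\langle t_a,T\rangle=0,\tag{B}\\
t_\nu(\nu)=(\ell\cdot\nu)\,T(\nu),\tag{C}\\
\ka\Ric(R)=-\xi\odot\ell,\qquad 2\ka\,t_\xi=(\xi\wedge\ell)T.\tag{D}
\end{gather}
\end{proposition}
\begin{proof}
Let $d\geq2$ be maximal such that $\tau=O(|x|^{-d})$ and
$\ka\Ric=O(|x|^{-d-1})$. Denote by $\hat\tau$ the term of degree $-d$ in
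$\tau$, and by $\hat R$ and $\hat\rho$ the terms of degree $-d-1$ in $\Rm$
and $\Ric$. Since $\Rm\cdot(\al-T)=O(|x|^{-d-2})$ by \eqref{radial}, the
Ricci identity gives
\begin{equation}\label{ricci}
\partial_a\hat\tau_b-\partial_b\hat\tau_a=\hat R(a,b)T.
\end{equation}
From $|\al|=1$ we get $\langle\hat\tau_a,T\rangle=0$.

If $r=1$, then $\hat\tau\neq0$ and $\hat\tau_\nu(\nu)=0$. If $r\geq2$, then
$\varphi_r$ is the sum of $X^r\al(\nu)$, of
$(r-1)(X^{r-2}\Rho(\nu,\nu))\al(\nu)$, and of terms which are at least
quadratic in $\tau$, $\Rho$ and their derivatives. The latter are
$O(|x|^{-d-r})$. Taking the term of degree $1-d-r$, and cancelling
$\partial_\nu^{r-2}$ by means of \eqref{pole}, we find
\begin{equation}\label{lin}
\partial_\nu\hat\tau_\nu(\nu)+\ka\hat\rho(\nu,\nu)T(\nu)=0.
\end{equation}
This determines the trace--free part of $\hat\rho$ from
$\partial\hat\tau$, and the contracted Bianchi identity then determines
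the derivative of its trace. Hence $\hat\tau\neq0$ also in this case, and
the order of the pole of $\hat\rho$ exceeds that of $\hat\tau$ by at most
one. As $\tau=0$ for trivial $\HH$, we have $k>0$.

Let $j$ be the order of the pole of $\hat\tau$, and let $t$ be the value
of the polynomial $|x|^{2j}\hat\tau$ at $x=\xi$. For generic $\xi$ we have
$t\neq0$ and $T(\xi)\neq0$, and (B) is clear. The left hand side of
\eqref{ricci} takes values in the image of the linear map
$R\mapsto R(\cdot,\cdot)T$ on algebraic curvature tensors. Hence so does
the coefficient of its leading pole, which proves (A). For $r=1$, we
obtain (C) and (D) with $\ell=0$.

For $r\geq2$ we apply the same argument to the map
$R\mapsto(R(\cdot,\cdot)T,\Ric(R))$. This allows us to choose $R$ so that
$\rho=\Ric(R)$ is the value of $-\frac1{2j}|x|^{2j+2}\hat\rho$ at $\xi$.
Then \eqref{lin} gives
$$
(\xi\cdot\nu)t_\nu(\nu)+\ka\rho(\nu,\nu)T(\nu)=0.
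$$
Since $T(\xi)\neq0$, the quotient $\rho(\nu,\nu)/(\xi\cdot\nu)$ is regular
near $[\xi]$ on the projective quadric. Each component of the hyperplane
section $\xi\cdot\nu=0$ passes through $[\xi]$. So the quotient is regular
everywhere, and thus is a linear form $-\ka^{-1}\ell\cdot\nu$. This proves
(C), and shows that $\ka\rho+\xi\odot\ell$ is a multiple of the metric.
The contracted Bianchi identity gives $2\rho(\xi)=(\tr\rho)\xi$, which
forces this multiple to be zero.

Finally, we take the divergence of the Ricci identity and use
$$
\textstyle\sum_i(\nabla_{e_i}\Rm)(e_i,a)
=\sum_ie_i\wedge(\nabla_{e_i}\Ric)(a).
$$
The additional term $\Rm\cdot\tau$ is $O(|x|^{-d-3})$. So the leading pole
in degree $-d-2$ yields $R(\xi,a)T=(\xi\wedge\rho(a))T$. By (A) the left
hand side equals $-(\xi\cdot a)t_\xi$, and the second part of (D) follows.
\end{proof}

The curvature itself may decay much more slowly than $\tau$, as it does
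when $\al$ is parallel. For this reason we have not imposed the full
second Bianchi identity on $R$.

\subsection{The algebraic problem}\label{2.4}

In this section $k>0$, and $T\in\HH$ is a unit vector with stabiliser
$\fh\subset\so(n,\C)$. Fix a null vector $\xi$ with $T(\xi)\neq0$ and a
null vector $\eta$ with $\xi\cdot\eta=1$, and put
$\Si=\{\xi,\eta\}^\perp$. For $y\in\Si$ and $u\in\HC$, let $u[y]$ be the
component of $\exp(-y\wedge\eta)u$ in the $(-k)$--eigenspace of
$\xi\wedge\eta$. This is a polynomial in $y$. Since
$$
\exp(y\wedge\eta)\xi=\nu(y):=\xi+y-\tfrac12|y|^2\eta,
$$
it represents $u(\nu(y))$. If $b\in\C^n$ has component $b_\Si$ in $\Si$,
then conjugation by $\exp(-y\wedge\eta)$ maps $\xi\wedge b$ to
$(\xi-y-\frac12|y|^2\eta)\wedge(b_\Si+(b\cdot(\xi+y))\eta)$. Writing
$\mathsf E$ for the Euler operator in $y$, we deduce
\begin{equation}\label{action}
((\xi\wedge b)u)[y]\equiv
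(b\cdot(\xi+y))(\mathsf E-k)u[y]+(b_\Si\wedge y)u[y]\mod |y|^2.
\end{equation}
Put $T_0=T[0]\neq0$ and define the linear subspaces
\begin{gather*}
W=\{b\in\C^n:\xi\wedge b\in\fh\},\qquad W_0=W\cap\Si,\\
U_0=\{u\in\Si:(u\wedge y)T_0=k(u\cdot y)T_0\text{ for all }y\in\Si\},
\qquad U=\C\xi\oplus U_0.
\end{gather*}

\begin{lemma}\label{lem:U}
(1) The space $U$ is isotropic and contains $W$. If $\dim U=q$, then
$\la_1=|\la_2|=\dots=|\la_q|$.

(2) If $u,y\in\Si$ are null, $u\cdot y\neq0$ and
$(u\wedge y)T_0=k(u\cdot y)T_0$, then $u\in U_0$.

(3) Let $A\subset\Si$ be isotropic, $z\in\Si$ and $\mu>k$. If
$(z\wedge y)T_0=\mu(z\cdot y)T_0$ for all $y\in A^\perp\cap\Si$, then
$z\in A$.
\end{lemma}
\begin{proof}
(1) Taking $y=u$ in the definition of $U_0$ gives $|u|^2=0$. For $b\in W$,
the terms of order zero and one in \eqref{action} show that $b\cdot\xi=0$
and $b_\Si\in U_0$. If $u_i$ is a basis of $U_0$ and $\bar u_i$ is the dual
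basis of a dual isotropic subspace of $\Si$, then each $u_i\wedge\bar u_i$
acts on $T_0$ by $k$. So $\HC$ has a weight with $q$ entries equal to
$\pm k$, which gives the last claim.

(2) The vector $T_0$ lies in the top eigenspace of
$u\wedge y/(u\cdot y)$. So it is annihilated by $u\wedge y'$ for all
$y'\in\Si$ orthogonal to $u$ and $y$.

(3) If $y$ is null and $z\cdot y\neq0$, then the eigenvalues of
$z\wedge y/(z\cdot y)$ on $\HC$ lie in $[-k,k]$. Hence $z$ is orthogonal
to all null vectors in $A^\perp\cap\Si$. These span $A^\perp\cap\Si$ unless
$(A^\perp\cap\Si)/A$ has dimension one. In that case we still have
$z\in A^\perp$, and $y=z$ gives $|z|^2=0$, so again $z\in A$.
\end{proof}

\begin{lemma}\label{lem:h}
If (A) holds, then there is a linear map $h:W^\perp\to\C^n$ such that
$ha\cdot a'=a\cdot ha'$ and $t_a=(\xi\wedge ha)T$ for all
$a,a'\in W^\perp$.
\end{lemma}
\begin{proof}
View $R$ as a symmetric operator on $\so(n,\C)$ for the form
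$\langle Z,a\wedge b\rangle=Zb\cdot a$. By (A) it maps $\La^2\xi^\perp$ to
$\fh$. So for $Z\in\fh^\perp$ we have $R(Z)=\xi\wedge L(Z)$, for a linear
map $L$. The symmetry of $R$ reads
$$
L(Z)\cdot Z'\xi=L(Z')\cdot Z\xi\qquad\text{for }Z,Z'\in\fh^\perp.
$$
By definition of $W$, the map $Z\mapsto Z\xi$ sends $\fh^\perp$ onto
$W^\perp$. Choose a linear right inverse $a\mapsto Z_a$ and put
$ha=-L(Z_a)$. Then $h$ is symmetric, and for $Z'\in\fh^\perp$ we get
$$
\langle R(\eta\wedge a),Z'\rangle=a\cdot L(Z')=-ha\cdot Z'\xi
=\langle\xi\wedge ha,Z'\rangle.
$$
Thus $R(\eta,a)-\xi\wedge ha\in\fh$, and $R(\eta,a)T=t_a$ by (A).
\end{proof}

\begin{lemma}\label{lem:c}
If (A), (C) and (D) hold, then $\ell\in W$, and there is $c\in\C$ such
that $t_a=c(\xi\wedge a)T$ for all $a\in U^\perp$.
\end{lemma}
\begin{proof}
We may change the values of $h$ by elements of $W$. Put $z=h\xi$ and
$\Si'=W_0^\perp\cap\Si$. By (D) we have $\ell-2\ka z\in W$. We evaluate
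(C) at $\nu(y)$ for $y\in\Si'$. Since $\xi+y\in W^\perp$, this gives
\begin{equation}\label{expand}
((\xi\wedge h(\xi+y))T)[y]\equiv2\ka\,(z\cdot(\xi+y))\,T[y]\mod|y|^2.
\end{equation}
We expand this using \eqref{action}. In order zero we get
$(k+2\ka)z\cdot\xi=0$, so we may assume $z\in\Si$. In order one we get
$(z\wedge y)T_0=2(k+\ka)(z\cdot y)T_0$. By Lemma \ref{lem:U}(3),
$z\in W_0$. Hence $\ell\in W$, and we may assume that $z=0$ and
$h(\Si')\subset\Si$. In order two, \eqref{expand} now states that
\begin{equation}\label{second}
(hy\wedge y)T_0-k(hy\cdot y)T_0=|y|^2\delta\qquad\text{for all }y\in\Si',
\end{equation}
where $\delta$ is a fixed vector.

Let $u\in U_0\subset\Si'$. Polarising \eqref{second} and using
$(hy\wedge u)T_0=-k(hy\cdot u)T_0$, we obtain
$(hu\wedge y)T_0=3k(hu\cdot y)T_0$ for all $y\in\Si'$ orthogonal to $u$.
By Lemma \ref{lem:U}(3), $hu\in W_0+\C u$. Therefore $h$ preserves $W_0$
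and $U_0$, and acts on $U_0/W_0$ as a scalar.

We claim that $(h-c)\Si'\subset U_0$ for some $c$. Suppose first that
$hy\cdot y=0$ for all null $y\in\Si'$. Then the form induced by $h$ on the
non-degenerate space $\Si'/W_0$ is a multiple of the inner product, and
the claim follows.

Otherwise, take a null $y\in\Si'$ with $hy\cdot y\neq0$ and write
$hy=u+c'y$ with $u$ null. Then $u\cdot y\neq0$, so $u\in U_0$ by
\eqref{second} and Lemma \ref{lem:U}(2). In particular $U_0\neq W_0$. Let
$c$ be the scalar by which $h$ acts on $U_0/W_0$. From
$hu\cdot y=u\cdot hy$ we get $c'=c$, so $(h-c)y\in U_0$. The vectors $y$
under consideration, together with $U_0$, span $\Si'$. Indeed, if
$\dim\Si'/W_0\geq3$ they are dense in the null cone of $\Si'$, and if
$\dim\Si'/W_0=2$ then $y$ and $u$ span the quotient. This proves the
claim.

By the symmetry of $h$, the claim implies $(h-c)a\in W_0$ for
$a\in U_0^\perp\cap\Si$. Together with $t_\xi=0$, this completes the
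proof.
\end{proof}

We also need the algebraic content of Berger's theorem, see \cite{Simons}
and \cite[Chapters 10 and 14]{Besse}. Let $\mathfrak k$ be a proper
subalgebra of $\so(n)$, and let $K(\mathfrak k)$ be the space of algebraic
curvature tensors with values in $\mathfrak k$. Then $\mathfrak k$ acts
reducibly, or it commutes with an orthogonal complex structure, or all
elements of $K(\mathfrak k)$ are Einstein. In the first two cases the
Ricci tensors are block diagonal and Hermitian, respectively. In no case
do they contain all trace--free symmetric forms. These forms are spanned
over $\C$ by the squares of null vectors, so
\begin{equation}\label{berger}
\xi\odot\xi\notin\Ric(K(\fh))\qquad\text{for generic null }\xi.
\end{equation}

\begin{proposition}\label{prop:alg}
If $n=4$, assume that $\HC$ does not contain $S^j\mathbb S_\pm$ with
$j\geq3$. Then for generic null $\xi$, equations (A)--(D) imply $t=0$.
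\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{theta}
t_a=(\theta\wedge a)T\quad\text{for all }a,\qquad\ell=k\theta,
\end{equation}
for some $\theta\in W$. Put $\Gamma_a=(\xi\wedge a)T-k(\xi\cdot a)T$ and
$t'=t-\ell\otimes T-c\Gamma$. By (C) and \eqref{scal}, $t'$ has zero Cartan
component. By Lemma \ref{lem:c}, $t'\in U\otimes\HC$. If $t'\in\C\Gamma$,
then $t=\ell\otimes T+c\Gamma$ with a new constant $c$. In that case (B)
gives $\ell=ck\xi$, which is \eqref{theta} with $\theta=c\xi$. The
dimension of $U$ is upper semicontinuous in $\xi$, so there are three
cases.

\smallskip\noindent
\emph{Case 1: $q=\dim U<n/2$ for generic $\xi$.} We claim that $t'=0$.
Choose a Borel subalgebra which stabilises $U$, so that $U$ is spanned by
vectors $f_1,\dots,f_q$ of weights $\varepsilon_1,\dots,\varepsilon_q$.
The elements of $U\otimes\HC$ with zero Cartan component form an invariant
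subspace. If it is non-zero, it contains a highest weight vector
$\sum_{i\leq i_0}f_i\otimes u_i$ with $u_{i_0}\neq0$ and all $u_i$ in one
summand of $\HC$. Then $u_{i_0}$ is a highest weight vector, so
$\la+\varepsilon_{i_0}$ is dominant. By Lemma \ref{lem:U}(1) we have
$\la_1=\dots=\la_q$, which forces $i_0=1$. But then the vector lies in the
Cartan product, a contradiction.

\smallskip\noindent
\emph{Case 2: $\dim U=m=n/2\geq3$ whenever $T(\xi)\neq0$.} Here
$\la=(k,\dots,k,\pm k)$. By the Borel--Weil theorem, each summand of $\HC$
is the space of sections of $\mathcal O(2k)$ on one of the two varieties
$\mathcal S$ of maximal isotropic subspaces $\Pi\subset\C^n$. The sections
of $\mathcal O(1)$ are half spinors, and $u(\nu)$ is the restriction of
$u$ to $\mathcal S_\nu=\{\Pi:\nu\in\Pi\}$.

Since $U_0$ is maximal isotropic in $\Si$, each component of $T_0$ is an
extreme weight vector. So each component of $T$ restricts on a generic
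$\mathcal S_\xi$ to the $2k$th power of a section of $\mathcal O(1)$. As
$m\geq3$, a generic line in $\mathcal S$ lies in such an
$\mathcal S_\xi$, and hence meets the zero set of this component in just
one point. The intersection with the reduced divisor is transverse
\cite{Kleiman}, so this divisor has degree one. Thus the component equals
$\psi^{2k}$ for a half spinor $\psi$, and $U$ is the annihilator of the
pure spinor $\xi\cdot\psi$.

If there were a second component $(\psi')^{2k}$, then $\xi\cdot\psi$ and
$\xi\cdot\psi'$ would be proportional for generic $\xi$. The annihilators
of the members of a pencil of spinors fill a set of dimension at most
$m+1<n-1$. So $\psi$ and $\psi'$ would be proportional, which is
impossible because $T$ generates $\HC$. Hence $\HC$ is irreducible and
$T=\psi^{2k}$.

For $a\perp\xi$, (A) shows that $t'_a\in\so(n,\C)T+\C T$, so $t'_a$ is
divisible by $\psi^{2k-1}$. Away from $\mathcal S_\xi$ we can locally
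choose a vector $\eta+a(\Pi)\in\Pi$ with $a(\Pi)\perp\xi$. Since $t'$ has
zero Cartan component, $t'_\eta(\Pi)=-t'_{a(\Pi)}(\Pi)$. Now
$\mathcal S_\xi$ has codimension $m-1\geq2$, so $t'_\eta$ is divisible by
$\psi^{2k-1}$ as well. The quotient $t'/\psi^{2k-1}$ is a spinor valued
one--form with zero Cartan component, so it has the form
$a\mapsto a\cdot\phi$. It vanishes on $U^\perp=U$, whence
$\phi\in\C\,\xi\cdot\psi$. Since $\Gamma_a$ is a non-zero multiple of
$\psi^{2k-1}(a\cdot\xi\cdot\psi)$, we conclude that $t'\in\C\Gamma$.

\smallskip\noindent
\emph{Case 3: $n=4$ and $\dim U=2$.} Up to orientation, $\HH$ consists of
positive spinors or of self--dual two--forms. Then $\La^-\subset\fh$, so
$W=U$ is the isotropic plane through $\xi$ with $\La^2W\subset\La^-$. By
Lemma \ref{lem:c}, $t$ vanishes on $W$. Write $\xi^\perp=W\oplus\C a_0$
with $a_0$ null. By (A), $t_{a_0}=YT$ for some $Y\in\La^+$. The self--dual
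parts of $\fn_\xi$ and $\fn_{a_0}$ are both spanned by $\xi\wedge a_0$, so
(C) gives $(YT)(\xi)=(\ell\cdot a_0)T(\xi)$.

The self--dual parts of the elements of $W\wedge a_0$ form the Borel
subalgebra $\mathfrak b\subset\La^+$ containing $\xi\wedge a_0$. For
spinors, the two components of $T$ are a basis of $\mathbb S_+$, so the
last equation implies $Y\in\mathfrak b$. For two--forms,
$T\notin\mathfrak b$, so we can achieve $Y\in\mathfrak b$ by subtracting a
multiple of $T$. In both cases $t_a=(\theta\wedge a)T+(\xi\cdot a)u$ for
some $\theta\in W$ and $u\in\HC$. By (C) and \eqref{scal},
$(\xi\cdot\nu)u(\nu)=((\ell-k\theta)\cdot\nu)T(\nu)$. Hence
$\ell-k\theta=c'\xi$ and $u=c'T$ for some $c'$. By (B), $c'=0$, and
\eqref{theta} follows.

\smallskip
It remains to show that $\theta=0$. If $r=1$, then $\ell=0$ by (D), and we
are done. If $r\geq2$, put $B=\xi\odot\theta$ and consider the algebraic
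curvature tensor
$$
R'(a,b)=Ba\wedge b+a\wedge Bb=(\xi\cdot a)\theta\wedge b
-(\xi\cdot b)\theta\wedge a+\tfrac12[\xi\wedge\theta,a\wedge b].
$$
The last term is zero in Cases 1 and 2, and lies in $\La^-\subset\fh$ in
Case 3. By (A) and \eqref{theta}, we have $R-R'\in K(\fh)$. Since
$\Ric(R')=(n-2)B$, (D) gives
$$
\Ric(R-R')=-(k/\ka+n-2)\,\xi\odot\theta.
$$
In Cases 1 and 2 we have $\theta=c\xi$, and $c=0$ by \eqref{berger}. In
Case 3, $\fh$ commutes with a complex structure $J\in\La^+$, so
$\xi\odot\theta$ is $J$--invariant. For generic $\xi$, the vectors $\xi$
and $J\xi$ are a basis of $W$, and then
$J\xi\odot J\theta=\xi\odot\theta$ forces $\theta=0$.
\end{proof}

\subsection{The basic rigidity result}\label{2.5}

We can now prove the main theorem.

\begin{theorem}\label{thm:local}
Let $(M,[g])$ be a real analytic Riemannian conformal manifold of
dimension $n\geq3$. Let $\al$ be a solution of the first BGG equation
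determined by $(\HH,r)$ which has a zero of maximal order at $x_0$. If
$n=4$, assume that $\HC$ does not contain $S^j\mathbb S_\pm$ with
$j\geq3$. Then on a punctured neighbourhood of $x_0$ the metric $g_\al$ is
asymptotically Euclidean, and the following hold.

(1) The section $\al$ is parallel for $g_\al$.

(2) The metric $g_\al$ is Ricci--flat or K\"ahler. If $r\geq2$, it is
Ricci--flat.

(3) If $n=3$ or $\la_1>|\la_2|$, then $g_\al$ is flat.

If $[g]$ is only smooth, then $\nabla\al$ decays rapidly. The same is true
of $\Ric$ if $r\geq2$, and of $\Rm$ under the hypothesis of (3).
\end{theorem}
\begin{proof}
By Propositions \ref{prop:pole} and \ref{prop:alg}, both $\tau$ and
$\ka\Ric$ decay rapidly.

Assume the hypothesis of (3). If $k=0$, then $n=3$ and $r\geq2$, and
$\Ric$ determines $\Rm$. If $k>0$, then Lemma \ref{lem:U}(1) shows that
$W=\C\xi$ whenever $T(\xi)\neq0$. Suppose that $\Rm$ does not decay
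rapidly. Its leading homogeneous term satisfies the linearised second
Bianchi identity and, by \eqref{radial}, annihilates $T$. At a generic
null vector $\xi$, the leading pole of this term is therefore a non-zero
$R\in K(\fh)$ which vanishes on $\La^2\xi^\perp$. By the symmetry of $R$,
its values lie in $(\xi\wedge\C^n)\cap\fh=\xi\wedge W=0$. This is a
contradiction, so the statements on smooth structures are proved.

In the analytic case, rapid decay means vanishing. It only remains to
prove (2) for $r=1$. Then $k>0$, so the holonomy algebra of $g_\al$ on the
simply connected end is a proper subalgebra of $\so(n)$. If it is
irreducible, then $g_\al$ is K\"ahler or Einstein by Berger's theorem, and
an Einstein metric with decaying curvature is Ricci--flat. If it is
reducible, then $g_\al$ is locally a product. The norm of the curvature of
each factor is constant along geodesics tangent to the other factor. Since
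$|x|^2$ is uniformly convex far out, such a geodesic escapes to infinity
in at least one direction. Thus $g_\al$ is flat.
\end{proof}

\begin{remark}
In the Ricci--flat case, the tractor with components $(\al,0,\dots,0)$ in
the scale $g_\al$ is parallel. So $\al$ is then a normal solution, and the
polynomial description of \cite{CGH} applies to it. In particular, for
equations of order at least two, a zero of maximal order forces normality.

For the excluded family in dimension four, the element $Y$ in Case 3 above
need not be congruent to an element of $\mathfrak b$ modulo $\fh$. We do
not know what the correct statement is for that family. We also do not
know whether (1)--(3) hold for all smooth structures.
\end{remark}

\section{Applications and examples}\label{3}

In this section all conformal structures are real analytic, and we
continue to exclude the four dimensional family mentioned in Theorem
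\ref{thm:local}.

\subsection{Closed manifolds}\label{3.1}

Almost Einstein scales and conformal Killing two--forms correspond to
parallel sections for certain linear connections \cite{Gover,Semmelmann},
which are real analytic in our setting. Hence a local solution of either
equation continues analytically to the universal covering $\tilde M$.

We also use two results on complete manifolds. If there are two
non-parabolic ends, that is, ends of positive capacity, then there is a
non-constant bounded harmonic function with finite Dirichlet integral
\cite{LT}. On a complete K\"ahler manifold, any harmonic function with
finite Dirichlet integral is pluriharmonic \cite{Li}.

\begin{theorem}\label{thm:global}
Suppose that $M$ is closed and that $\al$ has a zero of maximal order at
$x_0$. Then one of the following holds.

(1) $(M,[g])$ is conformally diffeomorphic to the round sphere.

(2) We have $n=2m$ and $r=1$, and $x_0$ is the only zero of $\al$.
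Moreover, $(M\setminus\{x_0\},g_\al)$ is a complete asymptotically
Euclidean K\"ahler manifold with holonomy algebra $\mathfrak u(m)$, on
which $\al$ is parallel.
\end{theorem}
\begin{proof}
Suppose first that $g_\al$ is Ricci--flat near $x_0$. Then $|\al|^{1/w}$
continues to an almost Einstein scale $\si$ on $\tilde M$ with
$\si^N=|\al|^2$, whose parallel tractor is null. At a zero of $\si$ we
therefore have $d\si=0$, and the Hessian of $\si$ is a non-zero multiple
of $g$, compare \cite{Gover}. So $\al$ has finitely many zeros, and
$g_\al$ is a complete Ricci--flat metric on their complement, with an
asymptotically Euclidean end at each of them. By the Bishop--Gromov
theorem this complement is Euclidean space. Hence $M$ is closed, simply
connected and conformally flat, and (1) follows from Kuiper's theorem.

Otherwise, Theorem \ref{thm:local} and its proof show that $r=1$ and that
near $x_0$ the metric $g_\al$ is K\"ahler, irreducible and not Einstein.
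Its holonomy algebra is then $\mathfrak u(m)$. The K\"ahler form continues
to a conformal Killing two--form $\om$ on $\tilde M$. By analyticity, $\om$
has the same zeros as $\al$ and is a K\"ahler form for $g_\al$ wherever it
is non-zero. In a smooth background metric $g$ we can thus write
$\om=\si J$, where $\si=|\al|^{1/w}$ and $J$ is an orthogonal complex
structure. With $v$ the gradient of $\si$, the K\"ahler condition becomes
\begin{equation}\label{kaehler}
\nabla^g_a\om=(v\cdot a)J-[v\wedge a,J].
\end{equation}

Let $x_1$ be a zero of $\om$. If $\nabla^g\om(x_1)=0$, then $x_1$ is an
asymptotically Euclidean end by Lemma \ref{lem:inv}. If not, then passing
to the limit along a sequence shows that \eqref{kaehler} holds at $x_1$,
for some $v\neq0$ and some complex structure $J$. For $a\neq0$ orthogonal
to $v$ and $Jv$, the form $\nabla^g_a\om(x_1)=Jv\wedge a+v\wedge Ja$ has
rank four. It is also a limit of multiples of orthogonal complex
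structures, so $n=4$. Then $\om$ is self--dual for one of the two
orientations, and $\nabla^g\om(x_1)$ maps onto $\La^+$. Thus near $x_1$
the zero set is a smooth curve, and $\si$ is comparable to the distance
$\varrho$ from it. In polar coordinates around the curve, the Dirichlet
integral of a function $f$ for $g_\al$ is bounded below by a constant
times $\int|\partial_\varrho f|^2\varrho^{-2}\varrho^2\,d\varrho$,
integrated over the remaining variables. So the curve has positive
capacity.

In particular, the complement of the zero set is connected. Since the
holonomy algebra is $\mathfrak u(m)$, deck transformations preserve $\om$
up to sign. So $\om$ is defined on a connected covering $M'\to M$ of
degree at most two. The complement of its zero set in $M'$ is a complete
K\"ahler manifold, with one non-parabolic end for each component of the
zero set.

If there is more than one end, we obtain a non-constant bounded
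pluriharmonic function $f$. On an asymptotically Euclidean end, $f$ is
non-constant and has a limit at infinity. After changing the sign of $f$
if necessary, its infimum over a far region $\{|x|\geq x_*\}$ is therefore
attained at a boundary point. By Hopf's lemma, $df=c\,d|x|^2$ there, with
$c>0$. The Hessian of $f-c|x|^2$ at this point is non-negative on the
tangent space of the boundary sphere. That space contains a complex line,
and $|x|^2$ is strictly convex, so $f$ is not pluriharmonic. This
contradiction shows that there is only one end. Hence $M'=M$ and $x_0$ is
the only zero, and $\al$ is parallel by analyticity.
\end{proof}

For K\"ahler manifolds all of whose ends are asymptotically locally
Euclidean, the fact that there is only one end is due to Hein and LeBrun
\cite{HL}. Under the usual fall--off conditions they also show that an
asymptotically Euclidean K\"ahler manifold admits a proper holomorphic map
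of degree one onto $\C^m$.

\subsection{The K\"ahler examples}\label{3.2}

For $m\geq2$, consider the familiar K\"ahler metric on the blow--up of
$\C^m$ at the origin with potential $|z|^2+\log|z|^2$. For $m=2$ this is
the Burns metric. It is the sum of the Euclidean metric and the pull--back
of the Fubini--Study metric of $\C P^{m-1}$. In the coordinates
$y=z/|z|^2$, and with Hermitian norms, it takes the form
$$
|y|^{-4}\Bigl((1+|y|^2)|dy|^2-\bigl|\textstyle\sum_i\bar y_i\,dy_i\bigr|^2\Bigr).
$$
So its conformal class extends analytically to the one--point
compactification, which is diffeomorphic to $\C P^m$.

\begin{corollary}\label{cor:iff}
The first BGG equation determined by $(\HH,r)$ has a solution with a zero
of maximal order on some closed manifold other than the round sphere if
and only if $n=2m$, $r=1$, and $\HH$ contains a non-zero vector fixed by
the unitary group of some orthogonal complex structure on $\R^n$.
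\end{corollary}
\begin{proof}
The conditions are necessary by Theorem \ref{thm:global}. Conversely, an
invariant vector defines a parallel section $\al$ for the metric above,
once the orientation is chosen suitably. This section solves the first
order equation. The solutions are the parallel sections of a linear
connection \cite{BCEG}, and punctured balls are simply connected, so $\al$
extends across $y=0$. In a smooth metric from the conformal class, its
length is comparable to $|y|^{2w}$. So the zero has maximal order.
\end{proof}

\subsection{Some familiar equations}\label{3.3}

We finish by spelling out the results for three standard families.

\begin{corollary}
Let $(M,[g])$ be a real analytic Riemannian conformal manifold of
dimension $n\geq3$, and let $x_0\in M$.

(1) If a non-zero trace--free conformal Killing tensor of rank $k\geq1$
has vanishing $(2k-1)$--jet at $x_0$, then $M$ is conformally flat. If $M$
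is closed, it is the round sphere.

(2) A non-zero conformal Killing $p$--form $\al$ with $1\leq p<n/2$ and
vanishing one--jet at $x_0$ is parallel for $g_\al$ near $x_0$. If $M$ is
closed and not the round sphere, then $n$ and $p$ are even, and $\al$ is a
constant multiple of a power of the K\"ahler form of $g_\al$.

(3) Suppose that a non-zero solution of the first BGG equation on
densities of weight $w\geq1$ has vanishing $(2w-1)$--jet at $x_0$. Then
near $x_0$ it is, up to sign, the $w$th power of an almost Einstein scale.
If $M$ is closed, it is the round sphere.
\end{corollary}
\begin{proof}
In (1) we have $\la=(k,0,\dots,0)$, so Theorem \ref{thm:local}(3) applies,
and conformal flatness propagates by analyticity. In (2), the forms
invariant under $U(m)$ are the multiples of powers of the K\"ahler form.
In (3) we have $r=w+1\geq2$, so $g_\al$ is Ricci--flat. The global
statements follow from Theorem \ref{thm:global}.
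\end{proof}

\end{document}
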